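# Rank correlation screening is minimax for monotone models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of independence screening usually assumes that every important predictor has a visible marginal signal. We remove this assumption for models in which the response is stochastically monotone in each of $s$ out of $p$ predictors, with arbitrary interactions and no moment conditions. A procedure keeps $d$ predictors, and its loss is the Azadkia–Chatterjee dependence that it discards. There are four results. First, suppose that the active predictors are independent and each inactive one is independent of the response. The minimax risk is then asymptotically $s\{2\log(p/d)/n\}^{1/2}$, constant included, provided that this quantity tends to zero and $s\gg\log^2 n$. Ranking by Spearman's correlation attains it, and remains rate optimal under cellwise contamination. Second, under an unknown Gaussian copula with smallest eigenvalue bounded below, a Lasso on normal scores attains the minimax rate. Third, if the model also has one bounded derivative in mean square and the active block of the copula has bounded spectrum, consistent screening is possible exactly when $s\log p=o(n)$, as in linear regression. Last, some knowledge of the design is necessary: every procedure fails on designs whose density is within a factor $1+o(1)$ of a product density.

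## 1. Introduction

When the number $p$ of predictors far exceeds the sample size $n$, an analysis often begins by discarding most of them. Sure independence screening [Fan and Lv (2008)] does so by ranking Pearson correlations. Li, Peng, Zhang and Zhu (2012) proposed ranking by the Kendall $\tau$ instead. Their procedure tolerates heavy tails and outliers, and it applies to transformation models without estimating the transformation. They asked whether its theory extends to generalized linear models, and whether the same idea gives a robust Lasso. Their iterative procedure for correlated predictors came without theory.

Screening has been extended to many other models; see Fan and Song (2010), Zhu et al. (2011), Li, Zhong and Zhu (2012) and Klusowski and Tian (2021). The guarantees in these papers assume a lower bound on the marginal signal of each active predictor. They do not say what is lost when the bound fails, or whether another procedure would lose less. Sharp optimality results are available for linear models [Genovese et al. (2012)].

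Without structure, little can be expected. In smoothness classes, consistent selection requires the number $s$ of active predictors to be $O(\log n)$ [Comminges and Dalalyan (2012)]. The model-free forward selection of Azadkia and Chatterjee (2021) is proved consistent when each step gains a fixed amount, and its authors remark that gains below $1/\log n$ probably need new ideas. For coordinatewise monotone regression, Gamarnik and Gaudio (2019) need either $n=e^{\omega(s^2)}$ or a lower bound on a Kendall-type marginal signal. Rank-based Lasso procedures have been analyzed for single-index models [Rejchel and Bogdan (2020)] and for Gaussian copula regression [Cai and Zhang (2018)].

We show that monotonicity alone is enough to replace the marginal signal assumption, and we determine the minimax risk of screening. It is polynomial in $s$, although learning a monotone function of $s$ variables takes exponentially many observations in $\sqrt s$ [Bshouty and Tamon (1996)]. With independent predictors, a single pass of Spearman's correlation is asymptotically minimax among all procedures. Neither iteration nor exhaustive search improves the constant, and the Kendall $\tau$ is within a factor of two. With correlated predictors a rank Lasso attains the minimax rate.

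Several tools come from the analysis of Boolean functions. For a monotone Boolean function, influences equal marginal correlations [O'Donnell (2014)]; Biau (2026) uses influences to estimate such functions. Our bound for smooth models adapts the noise sensitivity theorem of Benjamini, Kalai and Schramm (1999), whose Gaussian form is due to Keller, Mossel and Sen (2014). Our lower bounds modify the random monotone formulas of Talagrand (1996). Related formulas appear in Blum, Burch and Langford (1998), and Chen, Waingarten and Xie (2017) and Chen et al. (2024) use them to hide which variable acts on a given input.

Section 2 defines the models, the loss and the marginal procedures. Section 3 gives the exact minimax result. Section 4 treats correlated predictors, smooth models and unknown designs, and Section 5 concludes. The proofs are in the Appendix.

## 2. Rank screening in monotone models

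### 2.1. Monotone models and the loss of a submodel

We observe $n$ independent copies of $(X,Y)$, where $X=(X_1,\dots,X_p)$. The model is as follows.

**(M)** There are a set $S$ with $|S|\le s$ and signs $\sigma_j\in\{-1,1\}$ such that, for every $y$, the function $P(Y>y\mid X=x)$ depends only on $x_S$ and is nondecreasing in $\sigma_jx_j$ for each $j\in S$.

The set and the signs are unknown. Condition (M) covers transformation models, generalized linear models with monotone link and additive models with monotone components. It also allows interactions of every order.

To include categorical variables, we break ties at random. Let $F$ be the distribution function of $Y$, and put $V=F(Y-)+\zeta\{F(Y)-F(Y-)\}$ with an independent uniform $\zeta$. Define $U_j$ from $X_j$ in the same way, with independent randomizations. Then $V$ and the $U_j$ are uniform on $(0,1)$. The function
$$f_v(x)=P(V>v\mid X=x)$$
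inherits the sparsity and monotonicity in (M). The loss from keeping only the predictors in $A$ is
$$L(A)=6\int_0^1 E\operatorname{Var}\{f_v(X)\mid X_A\}\,dv. \tag{2.1}$$

Equivalently, $L(A)=\xi(X)-\xi(X_A)$, where $\xi(X_A)=6\int\operatorname{Var}\{P(V>v\mid X_A)\}\,dv$ is the dependence coefficient of Azadkia and Chatterjee (2021). The loss lies in $[0,1]$ and decreases as $A$ grows. It vanishes exactly when $Y$ is independent of $X$ given $X_A$. For a binary response, direct integration gives $L(A)=2E\operatorname{Var}\{P(Y=1\mid X)\mid X_A\}$.

For a class $\mathcal P$ of laws, the minimax risk is
$$\mathcal R(\mathcal P)=\inf_{\hat S}\sup_{P\in\mathcal P}E\,L(\hat S).$$
The infimum is over all procedures, possibly randomized, with $|\hat S|\le d$.

### 2.2. Rank correlation screening

Let $\rho_j=12\operatorname{Cov}(U_j,V)$ be Spearman's correlation, and let $\tau_j$ be the Kendall $\tau$ of $(U_j,V)$. Write $\hat U_{ij}$ and $\hat V_i$ for the sample ranks divided by $n+1$, and put
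$$\hat\rho_j=\frac{12}{n}\sum_{i=1}^n\Big(\hat U_{ij}-\frac12\Big)\Big(\hat V_i-\frac12\Big).$$
The set $\hat S_\rho$ consists of the $d$ predictors with the largest $|\hat\rho_j|$. The set $\hat S_\tau$ is defined likewise from the sample Kendall $\tau$. Apart from the treatment of ties, it is the procedure of Li, Peng, Zhang and Zhu (2012). Both sets are computed in $O(pn\log n)$ operations.

We say that the data are *$\eta$-contaminated* if an adversary, who sees the sample and knows the model, may change up to $\eta n$ entries in each of the $p+1$ columns. Every row may then contain outliers. Unless stated otherwise, $\eta=0$.

## 3. Sure screening properties

We use the following conditions on the design.

**(C1)** The predictors $X_j$, $j\in S$, are mutually independent.

**(C2)** Each $X_j$ with $j\notin S$ is independent of $Y$.

The inactive predictors may depend on one another arbitrarily. Let $\mathcal P_{\rm ind}$ be the class of laws satisfying (M), (C1) and (C2). Throughout, $C$ and $c$ denote positive constants.

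**Theorem 1.** *Under (M) and (C1), every set $A$ satisfies*
$$L(A)\le\sum_{j\in S\setminus A}|\rho_j|\le 3\sum_{j\in S\setminus A}|\tau_j|.$$

**Remark 1.** For one predictor and $A=\emptyset$, this is the inequality $\xi\le|\rho|$ of Ansari and Rockel (2025). Taking $A=\{j\}^c$ shows that a predictor which matters given all the others has a marginal rank correlation at least as large as its importance. The marginal signal condition is therefore a consequence of the model. This applies in particular to generalized linear models satisfying (C1).

**Theorem 2.** *Suppose that (M), (C1) and (C2) hold and that $2s\le d<p$.*

(i) *For $\eta$-contaminated data,*
$$E\,L(\hat S_\rho)\le s\,\frac{\sqrt{2\log(4p/d)}+5}{\sqrt n}+48s\eta .$$

(ii) *If $\eta=0$, then with probability at least $1-1/p$ the set $\hat S_\rho$ contains every $j$ with $L(\{j\}^c)\ge C\sqrt{\log p/n}$. Here $C$ is universal.*

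For lower bounds we let $n\to\infty$ under the following condition.

**(A)** $\ 2s\le d=o(p)$, $\ s\le n$ and $\ s/\log^2n\to\infty$.

Put
$$\Gamma=\log(p/d),\qquad \psi_n=s\sqrt{2\Gamma/n}.$$
The next theorem is the main result.

**Theorem 3.** *Assume (A).*

(i) *If $\psi_n\to0$, then*
$$\mathcal R(\mathcal P_{\rm ind})=\{1+o(1)\}\,\psi_n,$$
*and $\hat S_\rho$ attains this risk. The maximal risk of $\hat S_\tau$ is at most $\{2+o(1)\}\psi_n$.*

(ii) *For any sequence $\eta=\eta_n\in[0,1]$, the minimax risk for $\eta$-contaminated data is of exact order $\min\{1,\psi_n+s\eta\}$, and $\hat S_\rho$ attains this order.*

*The lower bounds hold already for independent standard normal predictors.*

**Remark 2.** Consistent screening of monotone models is thus possible if and only if $s^2\log(p/d)=o(n)$. The factor $s^2$ arises as follows. In the least favorable models, a few predictors form an address, which decides which other predictor acts on the response. The decision rule is too complex to learn from $n$ observations. The data then look as if each of the other active predictors had a weak Farlie–Gumbel–Morgenstern dependence with $Y$. Spearman's statistic is locally most powerful against that dependence, and these models also make Theorem 1 asymptotically an equality.

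## 4. Joint rank screening for correlated predictors

### 4.1. The procedure

With correlated predictors, an active variable can be independent of $Y$, so marginal ranking may fail. We consider an unknown Gaussian copula.

**(C3)** $X_j=g_j(Z_j)$ for strictly increasing functions $g_j$, where $Z\sim N(0,\Sigma)$, $\Sigma_{jj}=1$ and $\lambda_{\min}(\Sigma)\ge a>0$.

Neither $\Sigma$ nor its inverse has to be sparse, and $\lambda_{\max}(\Sigma)$ is unrestricted. Let $\mathcal P_{\rm cop}$ be the class satisfying (M) and (C3), for a fixed $a\le1$. From now on we regard $f_v$ as a function of $Z$. Write $r=\sqrt{\log p/n}$ and $\|x\|_n^2=n^{-1}\sum_ix_i^2$.

*Step 1.* Replace the entry of rank $i$ in each predictor column by the mean of the $i$th order statistic of $n$ standard normal variables. Call the resulting matrix $\hat{\mathbf Z}$.

*Step 2.* With $\lambda=c_0r$, compute
$$\hat\theta\in\arg\min_u\ \tfrac12\big\|\hat V-\tfrac12-\hat{\mathbf Z}u\big\|_n^2+\lambda\|u\|_1 .$$

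*Step 3.* Let $\hat S_J$ consist of the $d$ predictors with the largest $|\hat\theta_j|$.

The linear model in Step 2 is misspecified. Its population coefficient is $\theta=\Sigma^{-1}E(ZV)$. Under Gaussian designs such a coefficient vanishes off the active set [Bühlmann and van de Geer (2015)]. Monotonicity gives a quantitative converse.

**Proposition 1.** *Under (M) and (C3), $\theta_{S^c}=0$ and $L(A)\le4\|\theta_{A^c}\|_1$ for every $A$.*

The same procedure does much better when the model is mildly smooth.

**(C4)** $\lambda_{\max}(\Sigma_{SS})\le b$ and $6\int_0^1E(\nabla f_v^T\Sigma\nabla f_v)\,dv\le K$, where the gradient is a weak gradient.

Let $\mathcal P_{\rm sm}$ be the subclass of $\mathcal P_{\rm cop}$ satisfying (C4), for fixed $b\ge1$ and $K>0$. The second bound in (C4) holds, for example, if $H(Y)=g(Z_S)+e$, where $H$ is strictly increasing, the independent error $e$ has a bounded density, and $E(\nabla g^T\Sigma\nabla g)$ is bounded.

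**Theorem 4.** *Let $p\ge n\ge2$ and $d\ge s$, and let $c_0$ be a sufficiently large universal constant.*

(i) *Under (M) and (C3), $E\,L(\hat S_J)\le Ca^{-1}s\sqrt{\log p/n}$, with $C$ universal.*

(ii) *If also (C4) holds and $n\ge2s\log p$, then*
$$E\,L(\hat S_J)\le \frac{C(a,b,K)}{\log\{n/(s\log p)\}}.$$

**Remark 3.** Suppose that (A) holds, $p\ge n$ and $d\le p^{1-\kappa}$ for a fixed $\kappa>0$. Theorems 3 and 4 then give $\mathcal R(\mathcal P_{\rm cop})\asymp\min\{1,s\sqrt{\log p/n}\}$.

### 4.2. Discussion on smooth models

The range of $s$ in Theorem 4(ii) cannot be enlarged, and the logarithmic rate cannot be improved in general.

**Theorem 5.** (i) *If $s\le d=o(p)$ and $\liminf s\Gamma/n>0$, then $\liminf\mathcal R(\mathcal P_{\rm sm})>0$.*

(ii) *If (A) holds and $s^2\Gamma\ge n$, then $\liminf\,(\log n)\,\mathcal R(\mathcal P_{\rm sm})>0$.*

**Remark 4.** Let $p\ge n$ and $2s\le d\le p^{1-\kappa}$. Then $\mathcal R(\mathcal P_{\rm sm})\to0$ if and only if $s\log p=o(n)$. So a smooth monotone model with unrestricted interactions can be screened consistently in the same range as a linear model. For $\sqrt n\le s\le n^{1-\kappa}/\log p$, the minimax risk is of exact order $1/\log n$.

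### 4.3. Discussion on other designs

One might hope to replace (C1) or (C3) by a condition saying only that the dependence is weak. This is impossible. Let $\mathcal P_{\rm near}$ consist of the laws satisfying (M) and (C2) for which $Y$ is binary, each $X_j$ is standard normal, and the density $h$ of $X$ with respect to $N(0,I_p)$ satisfies $\sup|h-1|\le3\sqrt{\log n/s}$.

**Theorem 6.** *Under (A), $\liminf\mathcal R(\mathcal P_{\rm near})\ge1/(2e)$.*

**Remark 5.** This applies even when $s$ is of order $\log^3n$, where the risk under exact independence is at most $\{1+o(1)\}\psi_n$. The obstruction is statistical and holds for unlimited computation. Dachman-Soled et al. (2015) prove related computational lower bounds for agnostic learning of monotone functions.

## 5. Concluding remarks

For monotone models, the information lost by screening is controlled by rank correlations alone. Spearman screening is asymptotically minimax when the predictors are independent, and the rank Lasso is rate optimal under a Gaussian copula. Neither needs a marginal signal condition.

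Three questions remain open. The upper bounds hold for every $s$, but the lower bound in Theorem 3 requires $s\gg\log^2n$; for smaller $s$, iteration may help. We have not found the exact constant under (C3). We have also not analyzed the rank Lasso under contamination.

## Appendix: Proofs of theorems

### A.1. Proof of Theorem 1

Since $L(A)\le L(A\cap S)$, assume $A\subseteq S$. Write $X_j$ as a nondecreasing function of $U_j$, and let $X^{(j)}$ be obtained by replacing $U_j$ with an independent copy $U_j'$. The Efron–Stein inequality, applied given $X_A$, and the bound $0\le f_v\le1$ yield
$$E\operatorname{Var}(f_v\mid X_A)\le\frac12\sum_{j\in S\setminus A}E|f_v(X)-f_v(X^{(j)})|.$$
By monotonicity, the $j$th expectation equals
$$\sigma_jE\big[\{f_v(X)-f_v(X^{(j)})\}\operatorname{sgn}(U_j-U_j')\big]=4\sigma_j\operatorname{Cov}\{f_v(X),U_j\}.$$
Integrating over $v$ and using $\int f_v\,dv=E(V\mid X)$ gives the first inequality, with $\sigma_j\rho_j\ge0$.

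For the second, suppose $\sigma_j=1$; the other case follows by reflection. As $E(f_v\mid U_j)$ is nondecreasing, the copula $C_j$ of $(U_j,V)$ satisfies $C_j(u,v)\ge uv$. Hence $\tau_j=4EC_j(U_j,V)-1\ge4E(U_jV)-1=\rho_j/3$. ∎

### A.2. Proof of Theorem 2

In this proof $\hat\rho_j$ is computed from the uncontaminated data. The variable $\hat U_{ij}$ is the conditional mean of $U_{ij}$ given the ranks in column $j$, and $E(\hat U_{ij}-U_{ij})^2=1/\{6(n+1)\}$. The same holds for $\hat V_i$. Comparing $\hat\rho_j$ with $12n^{-1}\sum_i(U_{ij}-\frac12)(V_i-\frac12)$ gives
$$E|\hat\rho_j-\rho_j|\le\frac{24}{\sqrt{72n}}+\frac{12}{\sqrt{80n}}\le\frac5{\sqrt n}. \tag{A.1}$$

Let $j\notin S$, and condition on $\hat V$. Then $\hat\rho_j$ is a conditional mean of $\sum_ic_i(U_{ij}-\frac12)$, where $c_i=12(\hat V_i-\frac12)/n$ and $\sum c_i^2\le12/n$. Since $Ee^{t(U_{ij}-1/2)}\le e^{t^2/24}$, Jensen's inequality gives $Ee^{t\hat\rho_j}\le e^{t^2/(2n)}$.

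Let $\hat\gamma$ be the $\lceil d/2\rceil$th largest of the $|\hat\rho_j|$, $j\notin S$. For $t>0$ we have $(d/2)Ee^{t\hat\gamma}\le2pe^{t^2/(2n)}$. Optimizing over $t$,
$$E\hat\gamma\le\sqrt{2\log(4p/d)/n}. \tag{A.2}$$

Contamination moves the normalized rank of an unchanged entry by at most $\eta$. The average absolute change in a column is therefore at most $2\eta$, and each $\hat\rho_j$ changes by at most $24\eta$. If $j\in S$ is discarded, at least $d/2$ inactive predictors are ranked above it, so $|\hat\rho_j|\le\hat\gamma+48\eta$. By Theorem 1,
$$L(\hat S_\rho)\le s(\hat\gamma+48\eta)+\sum_{j\in S}|\hat\rho_j-\rho_j|,$$
and (i) follows from (A.1) and (A.2).

Replacing one observation changes $\hat\rho_j$ by at most $24/n$. McDiarmid's inequality and (A.1) give $\max_j|\hat\rho_j-\rho_j|\le C\sqrt{\log p/n}$ with probability at least $1-1/p$. Since $|\rho_j|\ge L(\{j\}^c)$ on $S$ and $\rho_j=0$ off $S$, part (ii) follows. ∎

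### A.3. A random monotone model

Assume (A), and set
$$w=\lceil10\log n\rceil,\qquad m=\lceil w\sqrt s\,\rceil,\qquad k=s-m,\qquad q=1-\Phi(\sqrt w).$$
Then $w^2/m\to0$, $k/s\to1$, and $e^{-w}\le q\le n^{-5}$ for large $n$.

Let $Z\sim N(0,I_p)$ and $U_j=\Phi(Z_j)$. The first $m$ coordinates are the *address*. Draw $J=(J_1,\dots,J_k)$ uniformly without replacement from the other coordinates. A $w$-subset $T$ of $\{1,\dots,m\}$ is *open* at $z$ if $\sum_{j\in T}z_j>w$. This has probability $q$. Let $\Lambda(z)$ be the fraction of $w$-subsets open at $z$, divided by $q$.

Given a finite measure $\nu$ on a space of marks, let $\Pi$ be a Poisson process of pairs $(T,\text{mark})$ with intensity $q^{-1}\,\mathrm{Uniform}\otimes\nu$, independent of $J$. Write $\Pi(z)$ for the collection of marks whose set is open at $z$. It is Poisson with intensity $\Lambda(z)\nu$, and it grows with $z$.

**Lemma 1.** (i) *$E\Lambda(Z)=1$ and $\operatorname{Var}\Lambda(Z)\to0$.*

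(ii) *Let $z_1,\dots,z_N$ be independent standard normal addresses. There are collections $\Pi_1,\dots,\Pi_N$ that, given the addresses, are independent Poisson with intensities $\Lambda(z_i)\nu$, and that satisfy*
$$P\{\Pi_i\ne\Pi(z_i)\text{ for some }i\}\le N^2q|\nu|.$$

*Proof.* (i) If $|T\cap T'|=i$, the two normalized sums have correlation $i/w$. By Gaussian hypercontractivity, both sets are open with probability at most $q^{2/(1+i/w)}\le q^2e^{2i}$. Comparing sampling without and with replacement gives, for independent uniform $T$ and $T'$,
$$E\Lambda^2\le Ee^{2|T\cap T'|}\le\{1+(e^2-1)w/m\}^w\to1.$$

(ii) Call $T$ *old at step $i$* if it is open at $z_i$ and at an earlier address. Form $\Pi_i$ from $\Pi(z_i)$ by replacing the marks of old sets with the marks of the same sets in a fresh independent copy of $\Pi$. The $\Pi_i$ then use disjoint parts of independent Poisson processes. A given $T$ is old at step $i$ with probability at most $(i-1)q^2$. So the expected number of marks removed or inserted is at most $2\sum_i(i-1)q|\nu|$. ∎

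We always have $N\le n+2$ and $|\nu|\le1+\log n$, so the error in (ii) is $o(n^{-2})$. The experiment that uses $\Pi_i$ in place of $\Pi(z_i)$ is called *decoupled*.

Fix $\epsilon\in(0,1)$. We use two kinds of marks.

- A *plain* mark is a value $y\in(1/n,1)$, with intensity $dy/y$. It is always *on*.
- A *switched* mark is a triple $(y,l,u)\in(0,1)\times\{1,\dots,k\}\times(0,1)$, with uniform intensity of total mass $\epsilon$. It is *on* at $z$ if $\Phi(z_{J_l})>u$.

Let $M(z)$ be the largest value $y$ among the marks in $\Pi(z)$ that are on, or zero if there are none. With an independent uniform variable $\zeta$, put
$$Y=\max\{M(Z),\ n^{-1}\zeta^{1/\Lambda(Z)}\}, \tag{A.3}$$
where the second term is zero if $\Lambda(Z)=0$. For each realization of $(\Pi,J)$, the response is nondecreasing in $s$ predictors and does not depend on the others. Its law therefore belongs to $\mathcal P_{\rm ind}\cap\mathcal P_{\rm cop}$.

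In the decoupled experiment the observations are independent given $J$, and
$$P(Y\le y\mid Z)=\big\{ye^{-\epsilon(1-y)\bar U}\big\}^{\Lambda},\qquad \bar U=\frac1k\sum_{l=1}^kU_{J_l},\quad 0<y\le1. \tag{A.4}$$
If $\epsilon\to0$, then $Y$ converges in law to the uniform distribution.

**Lemma 2.** *Let $\epsilon\to0$ with $\epsilon\ge1/n$. Suppose that one of the following holds:*

(a) *$\epsilon\le6(1-\delta)k\sqrt{2\Gamma/n}$ for a fixed $\delta\in(0,1)$;*

(b) *the data may be $\eta$-contaminated, where $\eta\ge n^{-1/2}$ and $\epsilon\le k\eta/2$.*

*Then every procedure satisfies $E\,L(\hat S)\ge\{1-o(1)\}\epsilon/6$ in model (A.3), where the expectation includes $(\Pi,J)$.*

*Proof.* Steps 1 and 2 show that $P(J_1\in\hat S)\to0$ in the decoupled experiment. By symmetry, the same bound holds for every $J_l$.

*Step 1: case (a).* Condition on $J_2,\dots,J_k$, which leaves $p-s+1$ candidates for $J_1$. Let $P_j$ be the law with $J_1=j$. Let $P_0$ be the law in which $U_{J_1}$ in (A.4) is replaced by an unobserved uniform variable. Let $\ell$ be the log likelihood ratio of $P_j$ to $P_0$ for one observation.

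If $\Lambda=0$, then $\ell=0$. Otherwise the logarithm of the density in (A.4) has derivative
$$\frac{\epsilon y}{1+\epsilon y\bar U}-\epsilon\Lambda(1-y)$$
with respect to $\bar U$. Hence $\ell$, as a function of $u=U_j$, has Lipschitz constant at most
$$H=\epsilon W/k,\qquad W=|2Y-1|+\epsilon+|\Lambda-1|.$$
Under $P_j$, given $Y$ and the other predictors, $U_j$ has density $e^{\ell(u)}$ on $(0,1)$. So $\ell$ vanishes somewhere, and $|\ell|\le H$.

Put $\phi(t)=\log\int_0^1e^{t\ell}du$. Since $\phi(0)=\phi(1)=0$, we have $\int\ell e^\ell du=\int_0^1t\phi''(t)\,dt$. Here $\phi''(t)$ is the variance of $\ell$ under a density bounded by $e^H$. It is at most $H^2$ times the mean of $(u-\frac12)^2$ under that density, and hence at most $H^2\min(e^H,3)/12$.

By Lemma 1(i), $W^2$ is uniformly integrable, $EW^2\to1/3$, and $H\to0$ in probability. Therefore
$$nE_j\ell\le\{1+o(1)\}\frac{n\epsilon^2}{72k^2}\le\{1+o(1)\}(1-\delta)^2\Gamma,\qquad nE_j\ell^2=O(\Gamma).$$
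By Chebyshev's inequality, the log likelihood ratio of the sample exceeds $(1-\delta)\Gamma$ with $P_j$-probability $o(1)$, uniformly in $j$. Averaging over $j$,
$$P(J_1\in\hat S)\le o(1)+\frac{e^{(1-\delta)\Gamma}}{p-s+1}\sum_jP_0(j\in\hat S)\le o(1)+\frac{e^{(1-\delta)\Gamma}d}{p-s+1}\to0 .$$

*Step 2: case (b).* Whenever observation $i$ has a switched mark with label $l$, the adversary replaces the entry $(i,J_l)$ by an independent standard normal variable. If these changes would exceed the budget, the adversary does nothing.

The number of changes in a column is binomial with mean at most $n\epsilon/k\le\eta n/2$. So the budget is exceeded with probability at most $ke^{-\eta n/6}=o(1)$. When all the changes are made, the responses depend on the columns $J_l$ only through erased entries, and the law of the data does not involve $J$. Thus $P(J_1\in\hat S)\le d/(p-m)+o(1)\to0$.

*Step 3: the loss.* Fix $(\Pi,J)$ and a set $A$ containing the address. Let $Z'$ and $Z''$ be standard normal vectors that agree on $A$ and are otherwise independent. Let $Y^0$ be an independent response. Then
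$$L(A)=3\int_0^1E\{f_v(Z')-f_v(Z'')\}^2dv .$$
Write $M'=\max\{M(Z'),1/n\}$ and $M''=M(Z'')$, and suppose $M'<M''$. The response is at most $M'$ at $Z'$ and equals $M''$ at $Z''$. So the squared difference is one for $F(M')<v<F(M''-)$. Using also the symmetric event,
$$L(A)\ge6P(M'<Y^0<M'').$$

Apply this with $A=\hat S\cup\{1,\dots,m\}$, which can only lower the loss, and average over the sample and $(\Pi,J)$. The resulting event involves $n+2$ independent addresses. We may therefore decouple at a cost of $o(n^{-2})=o(\epsilon)$.

After decoupling, integrate out the marks at the common address of $Z'$ and $Z''$. Given $Y^0=y>1/n$ and the remaining variables, the event has probability
$$\big\{ye^{-\epsilon(1-y)\bar U'}\big\}^{\Lambda'}\big\{1-e^{-\epsilon\Lambda'(1-y)G}\big\},\qquad G=\frac1k\sum_l(U''_{J_l}-U'_{J_l})_+ ,$$
where $\Lambda'=\Lambda(Z')$. Only $o_P(k)$ of the $J_l$ belong to $\hat S$, so $G\to1/6$ in probability. The displayed probability, divided by $\epsilon$, thus converges in law to $V(1-V)/6$ with $V$ uniform. This limit has mean $1/36$, and Fatou's lemma completes the proof. ∎

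### A.4. Proof of Theorem 3

The upper bounds for $\hat S_\rho$ follow from Theorem 2, because $\Gamma\to\infty$ and $L\le1$.

For $\hat S_\tau$ and $j\notin S$, the inversion count shows that $\hat\tau_j$ is distributed as $4\{n(n-1)\}^{-1}\sum_{i\le n}I_i$. Here the $I_i$ are independent, centered and uniform on $i$ points with unit spacing. Since $Ee^{tI_i}\le e^{t^2i^2/24}$, the statistic is sub-Gaussian with variance factor $\{4/9+o(1)\}/n$. Also $E|\hat\tau_j-\tau_j|\le\sqrt{2/n}$ for every $j$. The argument of Section A.2 and Theorem 1 now bound the risk by $3\{2/3+o(1)\}\psi_n$.

For the lower bound in (i), apply Lemma 2(a) with $\epsilon=6(1-\delta)k\sqrt{2\Gamma/n}$, and then let $\delta\downarrow0$.

For (ii), put $t_n=\min\{1,\psi_n+s\eta\}$. Suppose that the minimax risk $\mathcal R$ satisfies $\mathcal R/t_n\to0$ along a subsequence. Take $\epsilon=c_nt_n$, where $c_n=\max\{(\mathcal R/t_n)^{1/2},1/\log n\}\to0$. For large $n$, condition (a) holds if $\psi_n\ge s\eta$, and condition (b) holds otherwise. Lemma 2 gives $c_n^2\ge\mathcal R/t_n\ge c_n/7$, a contradiction. ∎

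### A.5. Proof of Proposition 1

Let $P_tf(z)=Ef(e^{-t}z+\sqrt{1-e^{-2t}}\,Z)$ be the Ornstein–Uhlenbeck semigroup, and put $\theta(f)=\Sigma^{-1}E\{Zf(Z)\}$. For $t>0$, the function $P_tf_v$ is smooth and has the sparsity and monotonicity of $f_v$. Gaussian integration by parts gives $E\nabla P_tf_v=e^{-t}\theta(f_v)$.

It follows that $\theta(f_v)$ vanishes off $S$ and that $\sigma_j\theta_j(f_v)\ge0$ on $S$. Since $\theta=\int\theta(f_v)\,dv$, we obtain $\theta_{S^c}=0$ and
$$E|\partial_jP_tf_v|=e^{-t}|\theta_j(f_v)|,\qquad \int_0^1|\theta_j(f_v)|\,dv=|\theta_j|. \tag{A.5}$$

For independent copies $N,N'$ of a centered Gaussian vector and a smooth function $g$, Pisier (1986) proved that
$$E|g(N)-Eg(N)|\le\frac\pi2E|\langle\nabla g(N),N'\rangle|.$$
If $0\le g\le1$, then also $\operatorname{Var}g\le\frac12E|g-Eg|$. Apply both inequalities to $P_tf_v$ given $Z_A$. The conditional variances of the remaining coordinates are at most one, so
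$$E\operatorname{Var}(P_tf_v\mid Z_A)\le\frac{\sqrt{2\pi}}4\sum_{j\notin A}|\theta_j(f_v)|.$$
Let $t\downarrow0$, integrate over $v$, and note that $6\sqrt{2\pi}/4<4$. ∎

### A.6. Proof of Theorem 4

We first need an $\ell_2$ version of Proposition 1.

**Lemma 3.** *Assume (M), (C3) and (C4), and let $\omega=\sqrt a\,\|\theta_{A^c}\|_2$. For every $D>0$,*
$$L(A)\le K/D+12(b/a)e^{2D}\omega^{1/4}.$$

*Proof.* We may assume $A\subseteq S$. For every $f$ we have $\sqrt a\,\|\theta(f)\|_2\le\|f\|_2$. In particular $\omega\le1$. Since $\|f_v-f_{v'}\|_2^2\le|v-v'|$, we also have
$$\sqrt a\,\|\theta(f_v)-\theta(f_{v'})\|_2\le|v-v'|^{1/2}.$$
Average over $v'$ in a subinterval of $(0,1)$ of length $x$ containing $v$. By (A.5), $\sqrt a\,\|\theta_{A^c}(f_v)\|_2\le\omega/x+\sqrt x$. Letting $x\to\omega^{2/3}$ gives
$$\|\theta_{A^c}(f_v)\|_2^2\le4\omega^{2/3}/a. \tag{A.6}$$

Put $g_j=\partial_jP_{1/2}f_v$, so that $\partial_jP_1f_v=e^{-1/2}P_{1/2}g_j$. The Hermite expansion gives $\sum_j\|g_j\|_2^2\le a^{-1}\sup_iie^{-i}\le1/a$.

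Nelson's (1973) inequality states that $\|P_tg\|_2\le\|g\|_{1+e^{-2t}}$. By interpolation,
$$\|P_{1/2}g_j\|_2\le\|g_j\|_1^\alpha\|g_j\|_2^{1-\alpha},\qquad \alpha=\tanh(1/2)\in(3/8,1/2).$$
Hölder's inequality over $j$, with (A.5) and (A.6), now yields
$$\sum_{j\in S\setminus A}\|\partial_jP_1f_v\|_2^2\le(4\omega^{2/3}/a)^\alpha a^{-(1-\alpha)}\le2\omega^{1/4}/a. \tag{A.7}$$

Let $h_v=f_v-E(f_v\mid Z_A)$. This conditional expectation commutes with $P_t$ and preserves Hermite degrees. By (C4), the components of $h_v$ of degree above $D$ contribute at most $K/D$ to $L(A)$. The other components have squared norm at most
$$e^{2D}\|P_1h_v\|_2^2=e^{2D}E\operatorname{Var}(P_1f_v\mid Z_A).$$
By the Gaussian Poincaré inequality, this is at most $be^{2D}$ times the left side of (A.7). ∎

We turn to the Lasso. We may assume that $r\sqrt{s/a}$ is below a small universal constant, since otherwise both claims follow from $L\le1$. Let $\mathbf Z$ be the latent design matrix. Let $e$ be the vector with entries $V_i-\frac12-\theta^TZ_i$. With probability at least $1-C/p$,
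$$\max_j\|\hat{\mathbf Z}_j-\mathbf Z_j\|_n\le Cr,\qquad\|\hat V-V\|_n\le Cr, \tag{A.8}$$
$$\max_j|\mathbf Z_j^Te|/n\le Cr,\qquad\|e\|_n\le C, \tag{A.9}$$
$$\|\mathbf Zu\|_n\ge\tfrac14\|\Sigma^{1/2}u\|_2-9r\|u\|_1\quad\text{for all }u. \tag{A.10}$$

To prove (A.8), note that $\|\hat{\mathbf Z}_j-\mathbf Z_j\|_2$ is the distance from $\mathbf Z_j$ to the set of permutations of a fixed vector. It is therefore 1-Lipschitz in $\mathbf Z_j$. Its second moment is the sum of the variances of the normal order statistics.

The function $\Phi^{-1}(u)$ is Lipschitz in $\log\{u/(1-u)\}$. The logit of the $i$th uniform order statistic is a difference of independent log-gamma variables, and has variance at most $2/i+2/(n+1-i)$. The second moment is thus $O(\log n)$. Gaussian concentration and $p\ge n$ give the first bound in (A.8). The second is the Dvoretzky–Kiefer–Wolfowitz inequality.

The bounds (A.9) follow from Bernstein's inequality, because $E(Z_ie_i)=0$ and $\theta^T\Sigma\theta\le1/12$. The bound (A.10) is Theorem 1 of Raskutti, Wainwright and Yu (2010). It holds with probability at least $1-Ce^{-cn}$ for every Gaussian design with unit variances.

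Write $\hat V-\frac12=\hat{\mathbf Z}\theta+e+e'$. Since $\|\theta\|_1\le\sqrt{s/a}$, (A.8) gives $\|e'\|_n\le Cr\sqrt{s/a}$. For large $c_0$, (A.8) and (A.9) give $\|\hat{\mathbf Z}^Te\|_\infty/n\le\lambda/2$. Put $\Delta=\hat\theta-\theta$. Comparing the Lasso objective at $\hat\theta$ and $\theta$ yields
$$\tfrac14\|\hat{\mathbf Z}\Delta\|_n^2+\tfrac\lambda2\|\Delta\|_1\le2\lambda\sqrt s\,\|\Delta\|_2+\|e'\|_n^2 .$$
By (A.8) and (A.10), $\sqrt a\,\|\Delta\|_2\le4\|\hat{\mathbf Z}\Delta\|_n+Cr\|\Delta\|_1$. Substituting, and using that $r\sqrt{s/a}$ is small, we obtain
$$\tfrac18\|\hat{\mathbf Z}\Delta\|_n^2+\tfrac\lambda4\|\Delta\|_1\le Cr^2s/a.$$
Hence $\|\Delta\|_1\le Crs/a$ and $\sqrt a\,\|\Delta\|_2\le Cr\sqrt{s/a}$.

As $d\ge s$, each discarded active index can be matched to a distinct retained inactive index with at least as large a value of $|\hat\theta_j|$. So $\|\theta_{\hat S_J^c}\|\le2\|\Delta\|$ in both the $\ell_1$ and the $\ell_2$ norm.

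Proposition 1 now gives (i). For (ii), put $\mu=n/(s\log p)$, so that $\omega\le C(a\mu)^{-1/2}$. Lemma 3 with $D=(\log\mu)/32$ bounds the loss by $32K/\log\mu+C(a,b)\mu^{-1/16}$. In both parts, the exceptional probability $C/p$ is absorbed in the stated bound. ∎

### A.7. Proof of Theorem 5

(i) Suppose $s\Gamma/n\ge c$, and put $\beta^2=\min(K,c/2)$. Draw $s$ indices $J_l$ at random without replacement. Let $Z\sim N(0,I_p)$ and $Y=\beta s^{-1/2}\sum_lZ_{J_l}+N$, with independent $N\sim N(0,1)$. This model belongs to $\mathcal P_{\rm sm}$.

Condition on $J_2,\dots,J_s$, and let $P_0$ replace $Z_{J_1}$ by an unobserved copy. The likelihood ratio of $P_j$ to $P_0$ has second moment $(1+\beta^2/s)^n\le e^{\Gamma/2}$ under $P_0$. By the Cauchy–Schwarz inequality,
$$P(J_1\in\hat S)\le\{e^{\Gamma/2}d/(p-s+1)\}^{1/2}\to0.$$
Finally,
$$L(A)\ge6E\operatorname{Var}\{E(V\mid Z)\mid Z_A\}\ge6\|\theta_{A^c}\|_2^2,\qquad \theta_{J_l}^2=\frac{\beta^2}{4\pi s(1+\beta^2)} .$$

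(ii) Start from (A.3) with $\epsilon\to0$ and $\epsilon\ge1/n$. Condition (a) of Lemma 2 holds because $s^2\Gamma\ge n$. Let $t\to0$ and $\alpha=(Kt)^{1/3}$. Replace $Z$ by $e^{-t}Z+\sqrt{1-e^{-2t}}\,Z^*$, with $Z^*$ an independent copy. Independently, replace $Y$ by $-1$ with probability $1-\alpha$.

The new model is monotone. Its conditional survival functions are $\alpha P_tf_v$ at level $1-\alpha+\alpha v$, and they are constant in $z$ at levels below $1-\alpha$. The integral in (C4) is therefore at most $\alpha^3\sup_iie^{-2ti}\le K$, and the model belongs to $\mathcal P_{\rm sm}$. A sample from it can be simulated from a sample from (A.3). So Lemma 2 bounds the original loss $L(\hat S)$ of any procedure for the new model.

Let $Z^\sharp$ be an $e^{-2t}$-correlated copy of $Z$. By the Hermite expansion, the new loss satisfies
$$\tilde L(A)\ge Kt\{L(A)-Q\},\qquad Q=3\int_0^1E\{f_v(Z)-f_v(Z^\sharp)\}^2dv .$$
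The integrand vanishes when $M(Z)=M(Z^\sharp)>1/n$. Averaging over $\Pi$,
$$EQ\le3En^{-\Lambda}+6P\{M(Z)>M(Z^\sharp)\}.$$

Let $\Lambda_-$ be the fraction of subsets that are open at $Z$ but not at $Z^\sharp$, divided by $q$. Differentiating the bivariate normal distribution function with respect to its correlation gives
$$qE\Lambda_-=\int_{e^{-2t}}^1\frac{e^{-w/(1+x)}}{2\pi\sqrt{1-x^2}}\,dx\le C\sqrt t\,e^{-w/2}.$$
Since $q\ge ce^{-w/2}/\sqrt w$, we have $E\Lambda_-\le C\sqrt{tw}$.

If $M(Z)>M(Z^\sharp)$, one of two events occurs. The first is that the largest plain mark at $Z$ has a set that is not open at $Z^\sharp$. Its probability is at most $2E\Lambda_-+P(\Lambda<1/2)$. The second is that some switched mark is open and on at $Z$ but not at $Z^\sharp$. Its probability is at most $\epsilon(E\Lambda_-+C\sqrt t)$.

Thus $EQ\le C\sqrt{tw}+\gamma_n$, where $\gamma_n\to0$ does not depend on $\epsilon$ or $t$. Take $t=c\epsilon^2/w$ with $c$ small. If $\epsilon\ge\sqrt{\gamma_n}$, then $E\tilde L(\hat S)\ge Kt\epsilon/12$ for large $n$.

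We have shown that $(\log n)\mathcal R(\mathcal P_{\rm sm})\ge cK\epsilon^3$ eventually, for every $\epsilon$ tending to zero slowly enough. The left side therefore has no subsequence tending to zero. ∎

### A.8. Proof of Theorem 6

Use the construction of Section A.3 with marks $l\in\{1,\dots,k\}$, where $\nu$ is the uniform probability measure. Put $B_l=\operatorname{sgn}(Z_{J_l})$ and $\bar B=k^{-1}\sum_lB_l$. Define
$$Y=\begin{cases}0,&\Pi(Z)\text{ is empty},\\ 1\{B_l=1\},&\Pi(Z)\text{ consists of the single mark }l,\\ 1,&\Pi(Z)\text{ has at least two marks}.\end{cases}$$
This is a nondecreasing function of $s$ predictors.

Let $\mathcal B$ be the event $|\bar B|\le2\sqrt{\log n/k}$. Give $Z$ the density $h$ with respect to $N(0,I_p)$, where $h=1/(1+B_l\bar B)$ if $\mathcal B$ occurs and $\Pi(Z)$ is the single mark $l$, and $h=1$ otherwise.

Under $N(0,I_p)$ we have $P(B_l=\pm1\mid\bar B)=(1\pm\bar B)/2$. Hence $h$ has conditional mean one given the address and $\bar B$, and their joint law is unchanged. The density is invariant under $B\mapsto-B$, so all the marginals remain standard normal. The inactive predictors remain independent of the active ones. For large $n$ we also have $|h-1|\le3\sqrt{\log n/s}$, so the model belongs to $\mathcal P_{\rm near}$.

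Now decouple. On $\mathcal B$, given that there is exactly one mark, averaging over its label shows that the joint density of $Z$ and $Y=1$ is
$$\frac1k\sum_l\frac{1\{B_l=1\}}{1+\bar B}=\frac12 .$$
The same holds for $Y=0$. So on $\mathcal B$ the law of an observation agrees with a law that does not involve $J$. Under both laws $P(\mathcal B^c)\le2n^{-2}$, by Hoeffding's inequality. It follows that $P(J_l\in\hat S)\le d/(p-m)+o(1)\to0$ for each $l$.

Let $A=\hat S\cup\{1,\dots,m\}$. Since $Y$ is a binary function of $Z$, we have $L(A)=2E\operatorname{Var}(Y\mid Z_A)$. If the address has a single mark $l$ with $J_l\notin A$, this conditional variance is $1/4-o(1)$, because $h=1+o(1)$ uniformly. Decoupling one further address shows that this event has probability $\{1-o(1)\}E(\Lambda e^{-\Lambda})+o(1)\to1/e$. Hence $E\,L(\hat S)\ge1/(2e)-o(1)$. ∎
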